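\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{thmspec}{\relax}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\B{\mathbb B}
\def\mes{\operatorname{mes}}
\def\dist{\operatorname{dist}}
\def\Div{\operatorname{div}}
\def\sgn{\operatorname{sgn}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Id{\operatorname{Id}}
\def\jj{\langle j\rangle}

\title[Separate harmonicity and subharmonicity]
{Hartogs' theorem for elliptic equations and the critical exponent for separate subharmonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L_j$ be elliptic operators in divergence form on $\R^{m_j}$, $1\le j\le N$. We prove that a function which solves $L_ju=0$ in the $j$th variable for every $j$ is continuous, provided the coefficients are Lipschitz. No boundedness or measurability is assumed, and the conclusion fails for coefficients in any H\"older class $\mathcal C^\alpha$, $\alpha<1$. We also determine the exact integrability condition under which a separately subharmonic function is subharmonic: local integrability of $\phi(\log^+u)$ suffices if and only if $\liminf_{t\to\infty}\phi(t)/t^q>0$, where $q=\sum(m_j-1)$. This settles the critical case left by the theorem of Armitage and Gardiner.
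\end{abstract}
\maketitle

\section{Introduction}

This paper concerns two real-variable forms of Hartogs' theorem on separate holomorphy.

The first deals with equations. Lelong \cite{le2} proved in 1961 that separately harmonic functions are harmonic. Related results are due to Browder \cite{br}, and cross theorems for harmonic functions to Zeriahi \cite{ze1} and H\'ecart \cite{he}. These works rest on real analyticity. To our knowledge it has remained open whether Lelong's theorem holds without it, even on a product of two $\mathcal C^\infty$ Riemannian manifolds.

The second deals with inequalities. By Wiegerinck's example \cite{wi}, a separately subharmonic function need not be subharmonic unless its size is restricted. Successively weaker restrictions were found by Lelong \cite{le1}, Avanissian \cite{av}, Arsove \cite{ar}, Riihentaus \cite{ri1}, and Armitage and Gardiner \cite{ag}. The last of these results, from 1993, leaves a logarithmic gap at the critical exponent.

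We answer both questions. Lelong's theorem holds for Lipschitz coefficients, and fails in every H\"older class. For subharmonic functions we obtain a necessary and sufficient condition, with any number of factors.

Our model is the mixed cross theorem of Pflug and Nguy\^en \cite[Theorem 7.3]{pn}. Its proof combines a two-constant estimate for merely measurable sets with the doubly orthogonal bases of Zahariuta \cite{za} and Zeriahi \cite{ze2}. We show that this scheme needs no complex structure, once harmonic measure is replaced by an inequality of Logunov and Malinnikova \cite{lm}. For subharmonic functions only a weak two-constant estimate survives. We apply it to level sets in one variable after another, and remove the logarithmic loss by a descent.

\section{Preliminaries}

We write $\mes$ for Lebesgue outer measure, $\mathcal H^s_\infty$ for $s$-dimensional Hausdorff content, $\B(x,r)$ for an open ball, and $|f|_E:=\sup_E|f|$. We put $\log^+u:=\log\max(u,1)$. All Euclidean factors have dimension at least $2$. The positive constants $c,C$ may change from line to line.

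\subsection{Elliptic operators}

An {\it elliptic operator} on an open subset of $\R^m$ is an operator $L=\Div(a\nabla\,\cdot\,)$, where $a$ is a real symmetric measurable matrix such that, locally, $\Lambda^{-1}\Id\le a\le\Lambda\Id$ for some $\Lambda$. We call $L$ {\it Lipschitz} if $a$ is locally Lipschitz. The harmonic functions of a Riemannian metric $g$ correspond to $a=\sqrt{\det g}\,g^{-1}$.

A function is {\it $L$-harmonic} if it is a continuous weak solution of $Lh=0$. A function with values in $[-\infty,\infty)$ is {\it $L$-subharmonic} if it is upper semicontinuous and obeys the comparison principle with $L$-harmonic functions. The constant $-\infty$ is allowed.

We use the following parts of De Giorgi--Moser theory; see \cite[Chapters 3, 6, 7]{hkm}. If $v\ge0$ is $L$-subharmonic on $\B(x,\rho)$, then
\begin{equation}\label{moser}
v(x)\le C(m,\Lambda)\Big(\rho^{-m}\int_{\B(x,\rho)}v^2\Big)^{1/2}.
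\end{equation}
A locally bounded family of $L$-harmonic functions is equicontinuous, and locally uniform limits of such functions are $L$-harmonic.

\subsection{Propagation of smallness}

\begin{theorem}[Logunov--Malinnikova \cite{lm}]\label{LM}
Let $U\subset\R^m$ be a bounded domain on which $a$ is uniformly elliptic and Lipschitz. Let $K\subset U$ be compact, $m-1<s\le m$, and $\kappa>0$. There are $C>0$ and $\theta\in(0,1)$ such that
\[
|h|_K\le C\,|h|_E^{\theta}\,|h|_U^{1-\theta}
\]
for every bounded $L$-harmonic function $h$ on $U$ and every $E\subset K$ with $\mathcal H^s_\infty(E)\ge\kappa$. The constants depend only on $U,K,s,\kappa$ and on the ellipticity and Lipschitz constants.
\end{theorem}

The statement for general $U,K$ follows from that for concentric balls by a chain of balls. It implies the following {\it uniqueness principle}: if $L$ is Lipschitz, an $L$-harmonic function on a domain which vanishes on a set of Hausdorff dimension greater than $m-1$ vanishes identically.

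\subsection{Crosses and separate harmonicity}

Let $L_j$ be an elliptic operator on an open set $D_j\subset\R^{m_j}$, $1\le j\le N$, where $N\ge2$. Let $\Omega\subset D_1\times\dots\times D_N$ be open. A function on $\Omega$ is {\it separately harmonic} (resp.\ {\it separately subharmonic}) if, for every $j$, it is $L_j$-harmonic (resp.\ $L_j$-subharmonic) in $x_j$ whenever the other variables are fixed.

A continuous separately harmonic function will be called {\it jointly harmonic}. By Caccioppoli's inequality and Fubini's theorem, it is a weak solution of $(L_1+\dots+L_N)u=0$. By equicontinuity, a locally bounded separately harmonic function is jointly harmonic.

For two factors we denote the open sets by $D\subset\R^m$ and $G\subset\R^n$. Given $A\subset D$ and $B\subset G$, consider the {\it cross}
\[
W:=(D\times B)\cup(A\times G).
\]
A function $u:W\to\R$ is {\it separately harmonic} if $u(\cdot,y)$ is $L_1$-harmonic for $y\in B$ and $u(x,\cdot)$ is $L_2$-harmonic for $x\in A$. If $B$ is measurable, $B^*$ denotes the set of points of $G$ at which $B$ has Lebesgue density $1$.

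\subsection{Earlier results and motivation}

In the next three statements both operators are Laplacians and $\Omega\subset\R^m\times\R^n$.

\renewcommand{\thethmspec}{Theorem 1}
\begin{thmspec}{\rm (Lelong \cite{le2})}
A separately harmonic function on $\Omega$ is harmonic.
\end{thmspec}

For nonnegative functions this holds on products of Brelot harmonic spaces, as Gowrisankaran \cite{go} showed. Without a sign condition Harnack's inequality is unavailable, and the classical proof passes to holomorphic extensions. These do not exist for non-analytic coefficients.

\renewcommand{\thethmspec}{Theorem 2}
\begin{thmspec}{\rm (Avanissian \cite{av})}
A separately subharmonic function on $\Omega$ which is locally bounded above is subharmonic.
\end{thmspec}

By induction, Theorem 2 holds for any number of factors.

\renewcommand{\thethmspec}{Theorem 3}
\begin{thmspec}{\rm (Armitage--Gardiner \cite{ag})}
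Let $m\ge n$, and let $\phi:[0,\infty)\to[0,\infty)$ be increasing with
\begin{equation}\label{AG}
\int_1^\infty t^{(n-1)/(m-1)}\phi(t)^{-1/(m-1)}\,dt<\infty.
\end{equation}
If $u$ is separately subharmonic and $\phi(\log^+u)$ is locally integrable, then $u$ is subharmonic.
\end{thmspec}

Condition \eqref{AG} admits $\phi(t)=t^{m+n-2}\log^b(e+t)$ only for $b>m-1$. On the other hand, counterexamples of the type given in \cite{wi,wz} exclude the powers below $m+n-2$. The theorem is therefore described as almost sharp in \cite{ri2}; see \cite{ri3} for a later extension and \cite{ka} for recent work on separate subharmonicity. The problem is to decide what happens in between, and in particular for $\phi(t)=t^{m+n-2}$.

\section{Statement of the main results and outline of the proofs}

Our first result is a cross theorem.

\renewcommand{\thethmspec}{Theorem A}
\begin{thmspec}
Let $L_1,L_2$ be Lipschitz elliptic operators on domains $D\subset\R^m$ and $G\subset\R^n$. Let $A\subset D$ be a Borel set of Hausdorff dimension greater than $m-1$, and let $B\subset G$ be measurable and of positive measure. There is an open set $\widehat W$ with
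\[
D\times B^*\subset\widehat W\subset D\times G
\]
such that every separately harmonic function $u$ on $W$ agrees on $W\cap\widehat W$ with a jointly harmonic function $\hat u$ on $\widehat W$. In particular, $\widehat W=D\times G$ if $\mes(G\setminus B)=0$.
\end{thmspec}

\renewcommand{\thethmspec}{Corollary A$'$}
\begin{thmspec}
If $L_1,\dots,L_N$ are Lipschitz, every separately harmonic function on $\Omega$ is jointly harmonic. In particular, a separately harmonic function on a product of Riemannian manifolds with locally Lipschitz metrics is harmonic.
\end{thmspec}

The second result requires no regularity of the coefficients. Put
\[
q:=\sum_{j=1}^N(m_j-1).
\]

\renewcommand{\thethmspec}{Theorem B}
\begin{thmspec}
1) Let $L_1,\dots,L_N$ be elliptic operators and let $u$ be separately subharmonic on $\Omega$. Suppose that, for every compact $K\subset\Omega$,
\begin{equation}\label{small}
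\mes\big(K\cap\{u>e^t\}\big)=o(t^{-q}),\qquad t\to\infty.
\end{equation}
Then $u$ is locally bounded above. If the $L_j$ are Laplacians, $u$ is subharmonic.

2) Let the $L_j$ be Laplacians and let $\phi:[0,\infty)\to[0,\infty)$ be nondecreasing. The following are equivalent:
\begin{itemize}
\item[(i)] on every open set $\Omega$, every separately subharmonic function $u$ with $\phi(\log^+u)\in L^1_{\rm loc}$ is subharmonic;
\item[(ii)] $\liminf_{t\to\infty}\phi(t)/t^q>0$.
\end{itemize}
\end{thmspec}

Thus $(\log^+u)^{m+n-2}\in L^1_{\rm loc}$ is sufficient for two factors. Theorem B contains Theorem 3, since \eqref{AG} forces $\phi(t)/t^q\to\infty$. In \eqref{small} one cannot replace $o$ by $O$; see Section 9.

The last result shows that the regularity assumed in Theorem A is optimal on the H\"older scale, even when one operator is the Laplacian.

\renewcommand{\thethmspec}{Theorem C}
\begin{thmspec}
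Let $0<\alpha<1$, $m\ge3$ and $n\ge2$. There are a uniformly elliptic operator $L$ on $\R^m$ with $\mathcal C^\alpha$ coefficients and a function $u(x,y)$ on $\R^m\times\R^n$ which is $L$-harmonic in $x$, harmonic in $y$, and unbounded near the origin.
\end{thmspec}

We briefly describe the proofs. For Theorem A we expand $u=\sum c_j(y)b_j(x)$ in a doubly orthogonal basis with norms $\gamma_j$. Theorem \ref{LM} gives $|b_j|\le C\gamma_j^{1-\theta}$, where $\theta$ may be very small. The coefficients are $O(\gamma_j^{-1})$ on most of $B$. To sum the series we therefore need a two-constant theorem whose exponent is arbitrarily close to $1$. This is proved in Section 4.

For Theorem B, a large value of $u$ produces a sizeable level set in any one variable, but possibly at a level about $2^k$ times higher, with a loss of a power of $k$. We repeat the operation cyclically in all the variables. Hypothesis \eqref{small} bounds each new $k$ by the logarithm of the earlier losses. After finitely many rounds the loss is bounded, and this contradicts \eqref{small}.

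Theorem C rests on solutions supported in thin slabs.

\section{Preparatory results}

\subsection{A two-constant theorem with exponent close to one}

\begin{prop}\label{two}
Let $L$ be a Lipschitz elliptic operator near a closed ball $\overline{V_0}\subset\R^n$, and let $0<\epsilon<1$. There are $\delta,C>0$ with the following property. Let $V=\B(y_0,R)\subset V_0$, and let $E\subset V$ be measurable with $\mes(V\setminus E)\le\delta\mes(V)$. If $h$ is $L$-harmonic on $V$ and
\[
|h|_V\le1,\qquad |h|_E\le\eta,\qquad 0<\eta\le1,
\]
then $|h|\le C\eta^{1-\epsilon}$ on $\B(y_0,R/4)$.
\end{prop}

\begin{proof}
The operators obtained by rescaling subballs of $V_0$ to unit size have common ellipticity and Lipschitz bounds. We may thus assume that $V=\B(0,1)$. For the same reason Theorem \ref{LM} gives $C_0$ and $\theta_0\in(0,1)$, independent of the ball, such that
\begin{equation}\label{half}
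|h(y)|\le C_0\,\eta^{\theta_0}\,|h|_{\B(y,2r)}^{1-\theta_0}
\end{equation}
whenever $\B(y,2r)\subset V$ and $E$ fills at least half of $\B(y,r)$. Take $r:=\epsilon\theta_0/8$ and $\delta:=r^n/2$. Then \eqref{half} holds for all $|y|\le1/2$.

Put $\psi(y):=4\dist(y,\B(0,1/4))$ and $S:=\sup_V|h|\eta^{\psi}$. It suffices to estimate $S$, and we may assume that $S>\eta$. Since $\psi\ge1$ for $|y|\ge1/2$, the supremum is attained at a point $y_1$ with $|y_1|<1/2$. As $\psi$ is $4$-Lipschitz,
\[
|h|_{\B(y_1,2r)}\le\eta^{-8r}|h(y_1)|.
\]
Inserting this in \eqref{half}, we obtain
\[
S\le|h(y_1)|\le C_0^{1/\theta_0}\eta^{1-8r/\theta_0}=C_0^{1/\theta_0}\eta^{1-\epsilon}.\qedhere
\]
\end{proof}

\subsection{Doubly orthogonal bases}

Let $H(U)$ be the space of square integrable $L$-harmonic functions on $U$. By \eqref{moser} it is a Hilbert space, and point evaluations are uniformly bounded on compact subsets of $U$.

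\begin{lem}\label{basis}
Let $L$ be a Lipschitz elliptic operator on a domain $U\subset\R^m$. Let $\mu$ be a finite positive measure whose support is a compact subset of $U$ of Hausdorff dimension greater than $m-1$. Then $H(U)$ has an orthogonal basis $(b_j)$ which is orthonormal in $L^2(\mu)$, and the numbers $\gamma_j:=\Vert b_j\Vert_{H(U)}$ satisfy
\begin{equation}\label{sum}
\sum_j\gamma_j^{-p}<\infty\qquad\text{for every }p>0.
\end{equation}
\end{lem}

\begin{proof}
The restriction $T:H(U)\to L^2(\mu)$ is injective by the uniqueness principle. If $(e_i)$ is an orthonormal basis of $H(U)$, then $\sum e_i(x)^2$ is the squared norm of evaluation at $x$, and so is locally bounded. Hence $T$ is a Hilbert--Schmidt operator, and so is the restriction $H(U)\to H(U')$ for every $U'\Subset U$.

By inserting intermediate open sets, we can write $T$ as a product of $k$ Hilbert--Schmidt operators, for any $k$. Its singular values thus belong to $\ell^{2/k}$ for every $k$. Take for $b_j$ the eigenvectors of $T^*T$, normalized in $L^2(\mu)$. The singular values are then the numbers $\gamma_j^{-1}$.
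\end{proof}

\section{Proof of Theorem A}

Choose $s$ with $m-1<s<\dim_{\mathcal H}A$. Frostman's lemma \cite[Theorem 8.8]{mat} gives a probability measure $\sigma$ with compact support $K\subset A$ and a constant $\kappa>0$ such that
\begin{equation}\label{frost}
\mathcal H^s_\infty(E)\ge4\kappa\,\sigma(E)
\end{equation}
for all Borel sets $E$. Exhaust $D$ by domains $U_1\Subset U_2\Subset\cdots$ containing $K$.

Fix $k\ge1$ and $y_0\in B^*$. Let $\theta$ be the exponent of Theorem \ref{LM} for $L_1$, the compact set $\overline{U_k}\subset U_{k+1}$, and the numbers $s,\kappa$. Let $\delta$ be given by Proposition \ref{two} for $L_2$, a fixed ball $V_0\Subset G$ centered at $y_0$, and $\epsilon=\theta/2$. Choose $V=\B(y_0,R)\subset V_0$ so that $\mes(V\setminus B)<\delta\mes(V)$, and put $V':=\B(y_0,R/4)$. None of these choices depends on $u$.

\smallskip
\noindent{\bf Step 1:} {\it Reduction to bounded slices.}

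For $l\ge1$ put
\[
A_l:=\{x\in K:\ |u(x,\cdot)|_V\le l\},\qquad
B_l:=\{y\in B\cap V:\ |u(\cdot,y)|_{U_{k+2}}\le l\}.
\]
These sets increase to $K$ and to $B\cap V$. We check their measurability by a normal family argument, as in \cite[Section 9]{pn}.

Let $x_i\in A_l$ tend to $x\in K$. Every subsequence of $(u(x_i,\cdot))$ has a further subsequence which converges locally uniformly on $V$ to an $L_2$-harmonic function $h$ with $|h|\le l$. For $y\in B\cap V$ the function $u(\cdot,y)$ is continuous, so $h(y)=u(x,y)$. Since $B\cap V$ has positive measure, $h=u(x,\cdot)$ on $V$. Thus $A_l$ is compact and $u$ is continuous on $A_l\times V$.

The same argument with the variables exchanged, using $K$ as a set of uniqueness, shows that $B_l$ is relatively closed in $B\cap V$. We can therefore fix $l$ with
\[
\sigma(A_l)\ge\tfrac12,\qquad \mes(V\setminus B_l)\le\delta\mes(V).
\]

\noindent{\bf Step 2:} {\it Extension to $U_k\times V'$.}

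Apply Lemma \ref{basis} to $U_{k+2}$ and $\mu:=\sigma|_{A_l}$. By Chebyshev's inequality, $A_l\cap\{|b_j|\le2\}$ has $\sigma$-measure at least $1/4$. Moreover $|b_j|_{U_{k+1}}\le C\gamma_j$ by \eqref{moser}. Hence \eqref{frost} and Theorem \ref{LM} yield
\begin{equation}\label{bj}
|b_j|_{U_k}\le C\gamma_j^{1-\theta}.
\end{equation}

Define
\[
c_j(y):=\int_{A_l}u(x,y)b_j(x)\,d\sigma(x),\qquad y\in V.
\]
Then $|c_j|\le l$. By Step 1, $c_j$ is a locally uniform limit of Riemann sums, and so it is $L_2$-harmonic. For $y\in B\cap V$ the function $u(\cdot,y)$ belongs to $H(U_{k+2})$, and double orthogonality gives
\begin{equation}\label{expand}
u(\cdot,y)=\sum_jc_j(y)b_j\quad\text{in }H(U_{k+2}).
\end{equation}
In particular $|c_j|\le C\gamma_j^{-1}$ on $B_l$. Proposition \ref{two}, applied to $c_j/l$, now gives
\begin{equation}\label{cj}
|c_j|_{V'}\le C\gamma_j^{-1+\theta/2}.
\end{equation}

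By \eqref{sum}, \eqref{bj} and \eqref{cj}, the series
\[
\hat u(x,y):=\sum_jc_j(y)b_j(x)
\]
converges uniformly on $U_k\times V'$. Its sum is jointly harmonic, and by \eqref{expand} it equals $u$ on $U_k\times(B\cap V')$. For $x\in A\cap U_k$, the $L_2$-harmonic functions $\hat u(x,\cdot)$ and $u(x,\cdot)$ agree on $B\cap V'$, which has positive measure. They therefore agree on $V'$. Thus $\hat u=u$ on $W\cap(U_k\times V')$.

\smallskip
\noindent{\bf Step 3:} {\it Gluing.}

Let $\widehat W$ be the union of the sets $U_k\times V'$ over all $k$ and all $y_0\in B^*$. It contains $D\times B^*$. Consider two of the local extensions, defined on $U_k\times V'$ and $U_{k'}\times V''$ with $k\le k'$. For $y\in V'\cap V''$, both equal $u(\cdot,y)$ on $K$. By the uniqueness principle they coincide on $U_k\times\{y\}$. The local extensions thus define one function on $\widehat W$. \hfill$\square$

\smallskip
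\noindent{\it Proof of Corollary A$'$.}
We may assume that $\Omega$ is a product of balls. For $N=2$ take $A=D$ and $B=G$ in Theorem A. For $N>2$, induction shows that $u$ is harmonic in $(x_1,\dots,x_{N-1})$ for the Lipschitz operator $L_1+\dots+L_{N-1}$. The case of two factors then shows that $u$ is continuous. \hfill$\square$

\section{Level sets of separately subharmonic functions}

In Sections 6 and 7 the constants depend only on the dimensions and on a common ellipticity constant $\Lambda$.

\subsection{One variable}

The following lemma is a form of Domar's argument \cite{do}, which also underlies Theorem 3.

\begin{lem}\label{domar}
Let $v$ be $L$-subharmonic on $\B(x,r)\subset\R^d$, and suppose that $v(x)>2^t$ with $t\ge2$. Then there is an integer $k\ge1$ such that, for $t_k:=2^{k-2}t$,
\[
\mes\big(\B(x,r)\cap\{v>2^{t_k}\}\big)\ge c\,(r/k^2)^d\,t_k^{1-d}.
\]
\end{lem}

\begin{proof}
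Applying \eqref{moser} to $(v-2^{i-1})^+$, we find $\kappa>0$ for which the following two-constant estimate holds:
\begin{equation}\label{weak}
\left.\begin{gathered}
v\le2^{i+1}\ \text{on }\B(z,\rho)\\
\mes\big(\B(z,\rho)\cap\{v>2^{i-1}\}\big)\le\kappa\rho^d
\end{gathered}\ \right\}\quad\Longrightarrow\quad v(z)\le2^i.
\end{equation}
For $i=t,t+1,\dots$ let $F_i:=\B(x,r)\cap\{2^{i-1}<v\le2^{i+1}\}$. We claim that
\begin{equation}\label{chain}
\sum_i\big(\mes(F_i)/\kappa\big)^{1/d}\ge r.
\end{equation}
Otherwise choose $\rho_i>(\mes(F_i)/\kappa)^{1/d}$ with $\sum\rho_i<r$. Starting at $z_t:=x$, we obtain from \eqref{weak} points $z_{i+1}\in\B(z_i,\rho_i)$ with $v(z_{i+1})>2^{i+1}$. They stay in a compact subset of $\B(x,r)$, which contradicts upper semicontinuity.

There are at most $2^kt$ indices $i$ in $[2^{k-1}t,2^kt)$. The corresponding sets $F_i$ lie in $\{v>2^{t_k}\}$ and cover no point more than twice. By H\"older's inequality their contribution to \eqref{chain} is at most
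\[
C\Big(t_k^{d-1}\mes\big(\B(x,r)\cap\{v>2^{t_k}\}\big)\Big)^{1/d}.
\]
Since $\sum1/(2k^2)<1$, some contribution is at least $r/(2k^2)$.
\end{proof}

\subsection{Trees}

We record the outcome of several applications of Lemma \ref{domar} as follows.

\begin{defi}
Let $j_1,\dots,j_p\in\{1,\dots,N\}$ be distinct, and let $w_1,\dots,w_p>0$. A {\rm tree of type $(j_1,\dots,j_p)$ and sizes $(w_1,\dots,w_p)$} is a subset of $\prod\R^{m_j}$ defined inductively. For $p=0$ it is a single point. For $p\ge1$ it is a union $\bigcup_{\xi\in X}E_\xi$, where $X\subset\R^{m_{j_1}}$ satisfies $\mes(X)\ge w_1$, and each $E_\xi$ is a tree of type $(j_2,\dots,j_p)$ and sizes $(w_2,\dots,w_p)$ contained in $\{x_{j_1}=\xi\}$.
\end{defi}

No measurability is required. Passing to one of the sets $E_\xi$ will be called {\it dropping the first index}.

\begin{lem}\label{tree}
Let $E$ be a tree of sizes $(w_1,\dots,w_p)$.

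1) If $p=N$, then $\mes(E)\ge w_1\cdots w_N$.

2) If the points of $E$ are colored by positive integers, then for some $k$ the points of color $k$ contain a tree of the same type and of sizes $w_i/(2k^2)$.
\end{lem}

\begin{proof}
For 1), apply Fubini's theorem to an arbitrary Borel set containing $E$. Part 2) is clear for $p=0$. For $p\ge1$, induction assigns a color $k(\xi)$ to each $E_\xi$. By countable subadditivity, $\mes\{\xi\in X:k(\xi)=k\}\ge w_1/(2k^2)$ for some $k$.
\end{proof}

Now let $u$ be separately subharmonic on the product $P$ of the unit balls of the spaces $\R^{m_j}$. We use the norm $\max_j|x_j|$ and put $m:=\max_jm_j$. We say that a tree has {\it level $t$ and widths $\delta_1,\dots,\delta_p$} if it is contained in $\{u>2^t\}$ and has sizes $w_i=\delta_i\,t^{1-m_{j_i}}$. For such a tree with $N$ indices, Lemma \ref{tree} gives
\begin{equation}\label{product}
\delta_1\cdots\delta_N\le t^q\mes\{u>2^t\}.
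\end{equation}

\begin{lem}\label{grow}
There is $c_0\in(0,1]$ with the following property. Let $E$ be a tree of type $(j_1,\dots,j_p)$, level $t\ge2$ and widths $\delta_1,\dots,\delta_p$. Let $j\notin\{j_1,\dots,j_p\}$, and let $0<r\le1$ be such that the $r$-neighborhood of $E$ lies in $P$. Then, for some $k\ge1$, this neighborhood contains a tree of type $(j_1,\dots,j_p,j)$, level $2^{k-2}t$ and widths
\[
c_02^{k/2}\delta_1,\ \dots,\ c_02^{k/2}\delta_p,\ c_0(r/k^2)^m.
\]
\end{lem}

\begin{proof}
At each point of $E$ apply Lemma \ref{domar} in the variable $x_j$, and color the point by the resulting integer. Choose a tree of one color $k$ by Lemma \ref{tree}. Replace each of its points by the level set given by Lemma \ref{domar}, keeping the other coordinates fixed. This is a tree of level $2^{k-2}t$ with the required last width. Its $i$th width, for $i\le p$, is
\[
\frac{\delta_i}{2k^2}\,2^{(k-2)(m_{j_i}-1)}\ge c_02^{k/2}\delta_i,
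\]
because $2\le m_{j_i}\le m$.
\end{proof}

We call $k$ the {\it jump}. A large jump makes the new width polynomially small, but it increases the old widths exponentially.

\section{Proof of Theorem B}

The main point is the following quantitative statement.

\begin{prop}\label{quant}
There are $\epsilon_0,C_0>0$ such that, if $u$ is separately subharmonic on $P$, $T\ge2$, and
\begin{equation}\label{hyp}
t^q\mes\{u>2^t\}\le\epsilon_0\qquad\text{for all }t\ge T,
\end{equation}
then $u(0)\le2^{C_0T}$.
\end{prop}

\begin{proof}
We take $\epsilon_0\le1$ and $C_0\ge2^N$, and fix both in Step 3. Suppose that $u(0)>2^{t_0}$, where $t_0:=C_0T$. A {\it $\delta$-tree} will mean a tree with $N-1$ indices whose widths are all at least $\delta$.

\smallskip
\noindent{\bf Step 1:} {\it The initial tree.}

Starting from the origin, apply Lemma \ref{grow} $N-1$ times with $r=1/(4N)$. Let $J$ be the largest jump. Each application lowers the level by a factor of at most $2$. We obtain a $\delta_0$-tree within distance $1/4$ of the origin, with
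\begin{equation}\label{initial}
\delta_0=cJ^{-2m}\le1,\qquad\text{level}\ \ge2^{J-N}t_0.
\end{equation}

\noindent{\bf Step 2:} {\it Improvement of the widths.}

For $0<\delta\le1$ put
\[
r(\delta):=\frac{1-2^{-1/(4m)}}{4N}\,\delta^{1/(4m)}.
\]
We claim that there is $c_1\in(0,1]$ with the following property. If $E$ is a $\delta$-tree of level $t\ge2^NT$ within distance $1/2$ of the origin, then there is a $c_1\delta^{1/2}$-tree of level at least $2^{-N}t$ within distance $Nr(\delta)$ of $E$.

A {\it move} consists in adding the missing index by Lemma \ref{grow}, with $r=r(\delta)$, and then dropping the first index. We perform $N-1$ moves. All levels which occur are at least $T$.

Suppose that all widths are at least $c\delta$ before a move. Applying \eqref{product} and \eqref{hyp} to the intermediate tree with $N$ indices, we get
\[
\big(c_02^{k/2}c\delta\big)^{N-1}\,c_0\big(r(\delta)/k^2\big)^m\le1.
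\]
Since $N\ge2$, it follows that $k\le C\log(2/\delta)$. The new width is therefore at least
\[
c'\delta^{1/4}\big(\log(2/\delta)\big)^{-2m}\ge c''\delta^{1/2}.
\]
The old widths are multiplied by at least $c_0$. Hence all widths are again at least a constant times $\delta$, and the argument applies to the next move. After $N-1$ moves none of the original widths remains. This proves the claim.

\smallskip
\noindent{\bf Step 3:} {\it The descent.}

Let $\delta_*:=(c_1/2)^2$, so that $c_1\delta^{1/2}\ge2\delta$ for $\delta\le\delta_*$. Apply Step 2 successively with $\delta=\delta_0,2\delta_0,4\delta_0,\dots$, as long as $\delta\le\delta_*$. We check that its hypotheses remain valid.

The sum of the numbers $Nr(\delta)$ is at most $1/4$, by the definition of $r(\delta)$. Thus all trees stay within distance $1/2$ of the origin. There are at most $1+\log_2(1/\delta_0)$ rounds. By \eqref{initial}, every level is therefore at least
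\[
2^{J-N}(\delta_0/2)^Nt_0\ge c\,2^JJ^{-2mN}t_0\ge c_2t_0,
\]
where $c_2\in(0,1]$ does not depend on $J$. We take $C_0:=2^N/c_2$, and then all these levels are at least $2^NT$.

We end with a $\delta_*$-tree. A last application of Lemma \ref{grow}, with $r=1/4$, gives a tree with $N$ indices and level at least $T$. The product of its widths is at least
\[
c_3:=\inf_{k\ge1}\big(c_02^{k/2}\delta_*\big)^{N-1}c_0(4k^2)^{-m}>0.
\]
For $\epsilon_0:=\min(1,c_3/2)$ this contradicts \eqref{product} and \eqref{hyp}.
\end{proof}

We now deduce Theorem B. Given $z_0\in\Omega$, choose $R>0$ with $z_0+2R\overline P\subset\Omega$. By \eqref{small}, the functions $x\mapsto u(z+Rx)$ with $z\in z_0+RP$ satisfy \eqref{hyp} with one and the same $T$. Their operators have a common ellipticity constant. Proposition \ref{quant} shows that $u$ is bounded above on $z_0+RP$. Together with Theorem 2, this proves Part 1).

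In Part 2), condition (ii) and the integrability of $\phi(\log^+u)$ give, for large $t$,
\[
t^q\mes\big(K\cap\{u>e^t\}\big)\le C\int_{K\cap\{\phi(\log^+u)\ge\phi(t)\}}\phi(\log^+u)\longrightarrow0.
\]
Hence (ii) implies (i). The converse is Example 1 of Section 9. \hfill$\square$

\section{Proof of Theorem C}

The next construction passes from one mode to another in alternating variables. This device goes back to the non-uniqueness examples of Pli\'s \cite{pl}, Miller \cite{mi} and Mandache \cite{man}; see also Filonov \cite{fi}. We need a version with support in a prescribed slab and with small H\"older norm, so we give a full proof. The coordinates in $\R^3$ are $(t,s,z)$.

\begin{prop}\label{slab}
Let $0<\alpha<1$ and $\epsilon>0$, and let $I$ be a bounded open interval. There are a symmetric matrix function $a$ and a function $\varphi\in\mathcal C^\infty(\R^3)$ such that:
\begin{itemize}
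\item[(i)] $a=\Id$ and $\varphi=0$ for $t\notin I$;
\item[(ii)] $\Vert a-\Id\Vert_{\mathcal C^\alpha(\R^3)}\le\epsilon$ and $\Div(a\nabla\varphi)=0$;
\item[(iii)] $\varphi(t_0,0,0)=1$ for some $t_0\in I$.
\end{itemize}
\end{prop}

\begin{proof}
Write $\langle\tau\rangle:=(1+\tau^2)^{1/2}$, and choose $\beta\in(0,1)$ with $\alpha(1+\beta)<1$. For a suitable $c_I>0$, the equation $\tau'=c_I\langle\tau\rangle^{1+\beta}$ defines an increasing diffeomorphism $\tau:I\to\R$. Let $t_0:=\tau^{-1}(0)$. For $j\in\mathbb Z$ the interval $I_j:=\{|\tau-j|\le0.95\}$ has length comparable to $\jj^{-1-\beta}$.

Let $\nu$ be a large parameter. Constants may depend on $I$ and $\alpha$, but not on $\nu$ or $j$. Fix a smooth nondecreasing odd function $\varsigma$ which equals $\sgn$ outside $(-0.05,0.05)$. Define
\[
\begin{gathered}
K_j:=\sqrt\nu+j^6,\qquad
H(t):=\int_{t_0}^t\varsigma(\tau)\big(\sqrt\nu+\tau^6\big)\,dt',\\
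h_j:=H+\sqrt{K_j}\,(\tau-j)^2,
\end{gathered}
\]
where $\tau=\tau(t')$ in the integral. With $k_j:=(K_j^2+\nu^2)^{1/2}$, the modes are
\[
\psi_j:=\begin{cases}
e^{\nu s-h_j}\cos(K_js+\nu h_j/K_j),& j\text{ odd},\\
e^{\nu s-h_j}\cos(k_jz),& j\text{ even}.
\end{cases}
\]

\noindent{\bf Step 1:} {\it A diagonal operator which annihilates the modes.}

Put $\eta_j:=\jj^5K_j^{-1}+\jj^2K_j^{-1/2}$. Then $\eta_{j\pm1}$ is comparable to $\eta_j$. Also $\eta_j\le C/\jj$, and $\eta_j\to0$ as $\nu\to\infty$ for each $j$. Therefore
\begin{equation}\label{eta}
\sup_j\eta_j\jj^{\alpha(1+\beta)}\longrightarrow0\qquad(\nu\to\infty).
\end{equation}
For $j\ne0$ we have, on $I_j$,
\[
e_j:=\sgn(j)\frac{h_j'}{K_j}-1=\frac{\tau^6-j^6}{K_j}+2\sgn(j)\frac{(\tau-j)\tau'}{\sqrt{K_j}},
\]
and hence
\begin{equation}\label{ej}
|e_j^{(i)}|\le C\eta_j\jj^{i(1+\beta)},\qquad i=0,1,2.
\end{equation}

Fix a smooth cutoff $\tilde\chi$ supported in $(-0.95,0.95)$ and equal to $1$ on $[-0.9,0.9]$. Set
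\[
b:=1+\sum_{j\ \rm odd}\tilde\chi(\tau-j)e_j,\qquad
d:=1+\sum_{j\ \rm even}\tilde\chi(\tau-j)(d_j-1),
\]
where
\[
d_j:=k_j^{-2}\big(b^{-1}(h_j')^2-(b^{-1}h_j')'+b\nu^2\big).
\]
For even $j\ne0$, the function $d_j-1$ satisfies the bounds \eqref{ej} for $i=0,1$. This follows from $h_j'=\pm K_j(1+e_j)$ and $\jj^{1+\beta}\le CK_j$. The same holds for $j=0$, because $h_0',h_0'',h_0'''$ are $O(\sqrt\nu)$ on $I_0$, while $k_0^2=\nu^2+\nu$ and $\eta_0\ge\nu^{-1/4}$.

By interpolation, the $j$th summand of $b$ or $d$ has $\mathcal C^\alpha$ norm at most $C\eta_j\jj^{\alpha(1+\beta)}$. Within each sum the supports are disjoint. Thus \eqref{eta} shows that
\[
a_0:=\operatorname{diag}(b^{-1},b,d),
\]
extended by $\Id$ for $t\notin I$, tends to $\Id$ in $\mathcal C^\alpha$ as $\nu\to\infty$.

Let $L_0:=\Div(a_0\nabla\,\cdot\,)$. We have $L_0\psi_j=0$ where $|\tau-j|\le0.9$. For even $j$ this is the definition of $d_j$. For odd $j$, the coordinate $\tilde t:=h_j/K_j$ satisfies $|\tilde t'|=b$. On functions independent of $z$ we then have $L_0=b(\partial_{\tilde t}^2+\partial_s^2)$, and $\psi_j=\Re e^{(\nu+iK_j)(s+i\tilde t)}$.

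\smallskip
\noindent{\bf Step 2:} {\it Gluing the modes.}

Fix a smooth cutoff $\chi$ supported in $(-0.9,0.9)$ and equal to $1$ on $[-0.75,0.75]$. Put $\chi_j:=\chi(\tau-j)$ and
\[
\varphi:=\sum_j\chi_j\psi_j\quad\text{for }t\in I,\qquad\varphi:=0\quad\text{for }t\notin I.
\]
Each derivative of $\chi_j\psi_j$ is bounded by $K_j^Ce^{\nu s-h_j}$, where $C$ depends on the order; here we use $\nu\le K_j^2$. Since $h_j\ge H\ge c|\tau|^5$ for large $|\tau|$, the function $\varphi$ is smooth on $\R^3$. It satisfies (iii).

The error $L_0(\chi_j\psi_j)$ is supported in
\[
Z_j:=\{0.75\le|\tau-j|\le0.9\},
\]
and these sets are pairwise disjoint. The error has the form $\Re\big(F_j(t)e^{(\nu+iK_j)s}\big)$ for odd $j$, and $F_j(t)e^{\nu s}\cos(k_jz)$ for even $j$. It is therefore the divergence of the vector field
\[
X_j:=\Big(0,\ \Re\frac{F_je^{(\nu+iK_j)s}}{\nu+iK_j},\ 0\Big),
\quad\text{resp.}\quad
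X_j:=\Big(0,\ 0,\ \frac{F_je^{\nu s}\sin(k_jz)}{k_j}\Big).
\]
The field $X_j$ and its first derivatives are bounded by $K_j^Ce^{\nu s-h_j}$.

On each component of $Z_j$ we have $\varphi=\psi_l+\chi_j\psi_j$, where $l=j\pm1$ and $|\tau-l|\le1/4$. For large $\nu$ we have $K_l\le4K_j$, so that
\[
h_j-h_l\ge\frac{9\sqrt{K_j}-\sqrt{K_l}}{16}\ge\frac{\sqrt{K_j}}3
\]
on that component. The formulas for the modes also give $|\nabla\psi_l|\ge e^{\nu s-h_l}$ there. Consequently $g:=\nabla\varphi$ satisfies $|g|\ge\frac12e^{\nu s-h_l}$ when $\nu$ is large.

Define a symmetric matrix $a_1$ by
\[
a_1:=-\frac{X_j\otimes g+g\otimes X_j}{|g|^2}+\frac{(X_j\cdot g)\,g\otimes g}{|g|^4}\quad\text{on }Z_j,
\]
and by $a_1:=0$ elsewhere. Then $a_1g=-X_j$ on $Z_j$. The preceding estimates give
\[
|a_1|+|\nabla a_1|\le K_j^Ce^{-\sqrt{K_j}/3}\quad\text{on }Z_j.
\]
Hence $a_1$ tends to $0$ in the Lipschitz norm as $\nu\to\infty$.

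Put $a:=a_0+a_1$. Then $\Div(a\nabla\varphi)=0$ for $t\in I$. The field $a\nabla\varphi$ is continuous and vanishes for $t\notin I$, so the equation holds weakly on $\R^3$. A sufficiently large $\nu$ gives (ii).
\end{proof}

To prove Theorem C it suffices to take $m=3$ and $n=2$, since further variables can be added trivially. Apply Proposition \ref{slab} with $I=(2^{-k-1},2^{-k})$ and $\epsilon=2^{-k-1}$, for $k\ge1$. Denote the resulting objects by $a^{(k)}$, $\varphi_k$ and $t_k$. The matrix
\[
a:=\Id+\sum_k\big(a^{(k)}-\Id\big)
\]
is uniformly elliptic and of class $\mathcal C^\alpha$. Since the slabs are disjoint, every $\varphi_k$ is harmonic for $L=\Div(a\nabla\,\cdot\,)$.

Identify $\R^2$ with $\C$, and let
\[
Q_k:=\{y:\ |y|\le k,\ \Im y\notin(0,2/k)\}.
\]
By Runge's theorem there are polynomials $p_k$ with
\[
\Re p_k(i/k)\ge k,\qquad |p_k|_{Q_k}\,|\varphi_k|_{\B(0,k)}\le2^{-k}.
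\]
Put $u(x,y):=\sum_k\varphi_k(x)\Re p_k(y)$. For fixed $x$ at most one term is nonzero, so $u(x,\cdot)$ is harmonic. A fixed $y$ belongs to $Q_k$ for all large $k$. The series then converges locally uniformly in $x$, and $u(\cdot,y)$ is $L$-harmonic. Finally, $u((t_k,0,0),i/k)\ge k$, and these points tend to the origin. \hfill$\square$

\section{Examples and concluding remarks}

The first example completes the proof of Theorem B. It is a quantitative form of the constructions in \cite{wi,wz}. In both examples the operators are Laplacians.

\smallskip
\noindent{\bf Example 1.}
Write $x_j=(s_j,x_j')\in\R\times\R^{m_j-1}$. Let $f_j$ be the first Dirichlet eigenfunction of the unit ball of $\R^{m_j-1}$, with eigenvalue $\lambda_j^2$. Normalize it by $f_j(0)=\max f_j=1$, and extend it by zero. Fix unit vectors $\mathbf e_j\in\R^{m_j-1}$ and numbers $0<\rho_k\le2^{-k-2}$. The functions
\[
v_{j,k}(x_j):=e^{\lambda_js_j/\rho_k}f_j\big((x_j'-2^{-k}\mathbf e_j)/\rho_k\big)
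\]
are continuous, nonnegative, and harmonic where they are positive. They are therefore subharmonic. For fixed $j$ their supports are disjoint, so
\[
u:=\sum_{k\ge1}k\prod_{j=1}^Nv_{j,k}(x_j)
\]
is separately subharmonic. It is unbounded near the origin, and so it is not subharmonic.

In the product $P$ of the unit balls, the $k$th term is at most $e^{M/\rho_k}$, where $M:=1+\sum\lambda_j$. Its support in $P$ has measure at most $C\rho_k^q$. Hence
\[
\int_P\phi(\log^+u)\le C\phi(0)+C\sum_k\rho_k^q\,\phi(M/\rho_k).
\]
If $\liminf\phi(t)/t^q=0$, the $\rho_k$ can be chosen so that this sum converges. Thus (i) implies (ii) in Theorem B.

The choice $\rho_k=2^{-k-2}$ gives $\mes(P\cap\{u>e^t\})=O(t^{-q})$. So $o$ cannot be replaced by $O$ in \eqref{small}.

\smallskip
\noindent{\bf Example 2.}
Let $D=\R^m$ and $B=G$. Let $A$ be the kernel of a nonzero linear form $\ell$. For an arbitrary function $f$ on $G$, the function $\ell(x)f(y)$ is separately harmonic on the cross $W$. Hence sets of dimension $m-1$ cannot be admitted in Theorem A.

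\medskip

We close with some remarks and questions.

\smallskip
\noindent 1. Theorem B, applied to $|u|$, gives a substitute for Corollary A$'$ when the coefficients are only measurable: a separately harmonic function with $(\log^+|u|)^q\in L^1_{\rm loc}$ is jointly harmonic. By Theorem C, some additional hypothesis is needed.

\smallskip
\noindent 2. Theorem C uses a factor of dimension at least $3$. We have not treated planar operators with non-Lipschitz coefficients. The proof of Theorem A uses the Lipschitz condition only through Theorem \ref{LM}.

\smallskip
\noindent 3. When $B$ does not have full measure, we do not claim that $\widehat W$ is maximal. In the holomorphic case \cite{pn}, the extension is defined on a sublevel set of the sum of two harmonic measures. Is there a comparable description of the largest extension set for Lipschitz operators?

\end{document}
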